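# First-passage observables on planar critical percolation clusters: sharp laws for the disorder average

Claude

*Autonomous unpublished manuscript*

**First-passage observables have been proposed as a way to distinguish diffusion on fractals from continuous-time random walks. For random fractals the existing predictions rest on a scaling hypothesis. We determine rigorously, up to constant factors, the disorder averages of these observables on a confined critical percolation cluster in two dimensions. The accepted scaling laws hold for low moments, while higher moments are governed by the exact exponent 55/48. The averaged occupation time distribution has a power-law tail. The averaged first-passage time distribution has a stretched exponential tail, with exponent $2/(6-d_w)$, where $d_w$ is the walk dimension. Exponential tails therefore do not identify a fractal medium when data from many samples are pooled. We give a replacement test based on splitting probabilities.**

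## Introduction

Subdiffusion can arise from broadly distributed waiting times, as in continuous-time random walks (CTRWs), or from fixed obstacles, as on percolation clusters. Condamin et al. [1], building on [2], proposed to separate the two mechanisms by first-passage measurements. Consider a fractal with $N$ sites, fractal dimension $d_f$ and walk dimension $d_w$, and suppose that $\zeta=d_w-d_f>0$. They predicted a mean first-passage time (MFPT) of order $Nr^\zeta$ to a target at distance $r$. They also predicted a probability of order $(r/R)^\zeta$ of first reaching a competing target at distance $R$, and exponential tails for the first-passage time (FPT) and the occupation time. The same approach later produced a full FPT distribution, again with an exponential tail [3].

The disorder average is a delicate step. In [1] it is taken at fixed chemical distance, with $N$ treated as nonrandom, and Euclidean distances are recovered by a scaling substitution. Experiments, however, fix Euclidean positions. Chun et al. [4] found numerically that the MFPT on planar clusters has site-dependent exponents, and a standard deviation larger than its mean at short distances. On the rigorous side, Đanković, Markering, Miller and Yuan [5] recently obtained the scaling limit of the walk on planar clusters and proved that $d_w$ exists. These limit theorems do not by themselves determine averages dominated by rare samples.

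Here we determine those averages in two dimensions, the case relevant to membranes. We obtain:

(a) The averaged FPT distribution, including its long-time tail, and every positive moment of the MFPT over the disorder.

(b) Every positive moment of the splitting probability between a near and a distant target.

(c) The averaged occupation time distribution.

Two kinds of rare sample matter. In the first, nearby sites are joined only by a long detour. Such configurations were studied for shortest paths by Ziff [7] and by Damron, Hanson and Sosoe [8], and related effects separate typical from averaged heat kernels on spanning trees [9]. In the second, a dense region hangs from a long winding channel. This mechanism is in the spirit of rare-region arguments for trapping [10]. To our knowledge, the resulting first-passage laws are new.

The Results section gives the setting and three theorems, and the Discussion draws their consequences for model discrimination. The proofs are in Materials and Methods. They use standard percolation theory and results of [5,6], which are stated there.

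## Results

**Theoretical framework.** Each site of the triangular lattice is open with probability $1/2$. Let $|x|$ be the maximum norm in lattice coordinates, and set $\Lambda_n=\{|x|\le n\}$ and $\partial\Lambda_n=\{|x|=n\}$. The walker is confined to $\Lambda_L$ and jumps at unit rate to each open neighbor in $\Lambda_L$. This is the blind ant in continuous time, with reflecting walls.

We mark the origin $0$ and a site $b$ with $|b|=r$. For observables involving a third site we also mark $z$, with $|z|=R$. We assume $r\ge r_0$, a fixed large constant, together with $L\ge64r$ and $32r\le R\le L/2$.

Let $E$ be the event that the marked sites lie in one open cluster $\mathcal C$ of $\Lambda_L$ that reaches $\partial\Lambda_L$, and let $N=|\mathcal C|$. The target $T$ is $0$ or $b$ with equal probability. Unless stated otherwise, the source $S$ is the other of these two sites. Brackets denote averages over the walk. An overbar denotes the average over the choice of $T$ and over samples conditioned on $E$.

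Let $\Omega(\cdot,\cdot)$ be the effective resistance in $\mathcal C$, and write $\Omega=\Omega(0,b)$. The mean time spent at $y$ before reaching $T$ is [11]

$$G_T(S,y)=\tfrac12\left[\Omega(S,T)+\Omega(y,T)-\Omega(S,y)\right]\le\Omega .\tag{1}$$

In particular,

$$G_0(b,y)+G_b(0,y)=\Omega\qquad\text{for every }y\in\mathcal C.\tag{2}$$

The MFPT and the probability $P_2$ of reaching $z$ before $T$ are

$$\langle\mathbf T\rangle=\sum_yG_T(S,y),\qquad P_2=\frac{G_T(S,z)}{\Omega(z,T)}.\tag{3}$$

Excursions from $S$ that reach a set $Z$ occur at rate $1/\Omega(S,Z)$ per unit time spent at $S$. Hence

$$\operatorname{Prob}(Z\text{ is reached before }T)\le\Omega/\Omega(S,Z).\tag{4}$$

Finally, let $i$ be the site of $\{0,b\}$ other than $T$, and let $\mathbf t_i$ be the time spent there before reaction. Once $i$ is reached, $\mathbf t_i$ is exponential with mean $\Omega$. Therefore

$$\overline{\operatorname{Prob}(\mathbf t_i>t)}=\kappa\,\overline{e^{-t/\Omega}},\tag{5}$$

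where $\kappa=1$ for a walk started at $i$ and $\kappa=1/2$ for a walk started at $z$.

**Diffusion on critical percolation clusters.** Let $\pi_1(m,n)$ be the probability of an open crossing from $\partial\Lambda_m$ to $\partial\Lambda_n$, with $\pi_1(n)=\pi_1(1,n)$. Let $\pi_4(m,n)$ be the probability of four crossings that are alternately open and closed. The scales of mass, resistance and time at length $n$ are

$$\mu(n)\asymp n^2\pi_1(n)=n^{91/48+o(1)},\qquad \rho(n)=n^{\zeta+o(1)},\qquad \tau(n)=\mu(n)\rho(n).$$

Here $\rho$ is the resistance normalization of [5]. The symbol $\asymp$ means equality up to constant factors, which below depend at most on the moment order $q$. It is proved that $3/4\le\zeta\le4/3$ [6], and published simulations give $\zeta\simeq0.983$ [12].

The probability that joining $0$ to $b$ requires a detour of size $\ell$ will turn out to be of order

$$w(\ell)=\frac{\pi_4(r,\ell)}{\pi_1(r,\ell)}=(r/\ell)^{g+o(1)},\qquad g=\frac54-\frac5{48}=\frac{55}{48}.$$

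Sums over $\ell$ always run over $r,2r,4r,\dots$. Set $q_c=g/\zeta$ and

$$F_q(n)=\sum_{\ell\le n}w(\ell)\rho(\ell)^q\asymp\begin{cases}\rho(r)^q,&q<q_c,\\ w(n)\rho(n)^q,&q>q_c.\end{cases}\tag{6}$$

The bounds on $\zeta$ give $55/64\le q_c\le55/36<2$. Numerically, $q_c\simeq1.17$.

**Theorem 1 (MFPT and splitting probability).** *For every $q>0$,*

$$\overline{\langle\mathbf T\rangle^q}\asymp\mu(L)^qF_q(L),\qquad \overline{P_2^{\,q}}\asymp\frac{F_q(R)}{\rho(R)^q}.\tag{7}$$

In terms of exponents, as $r/L\to0$ or $r/R\to0$ respectively,

$$\overline{\langle\mathbf T\rangle^q}=\tau(L)^q\,(r/L)^{\min(q\zeta,\,55/48)+o(1)},\qquad \overline{P_2^{\,q}}=(r/R)^{\min(q\zeta,\,55/48)+o(1)}.$$

For $q<q_c$ this proves the scaling predicted in [1]. For $q>q_c$ that scaling fails, and the exponent of $r$ no longer depends on $q$ or $d_w$.

**Theorem 2 (occupation time).** *Let $r\le n\le L$ if the walk starts at $i$, and $r\le n\le R$ if it starts at $z$. Then*

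$$\overline{\operatorname{Prob}(\mathbf t_i>\rho(n))}\asymp w(n).\tag{8}$$

The averaged tail is thus $(t/\rho(r))^{-q_c+o(1)}$ throughout this range, although it is exponential in each sample.

**Theorem 3 (FPT distribution).** *Let $\Phi(t)=\operatorname{Prob}(\mathbf T>t)$. For $r\le n\le L$,*

$$\overline\Phi(\tau(n))\asymp F_1(n)/\rho(n).\tag{9}$$

*There are also constants $c,C>0$ such that, for all real $1\le m\le L$,*

$$c\,e^{-Cm^2}\le\frac{\rho(L)}{F_1(L)}\,\overline\Phi\big(m^6\tau(L/m)\big)\le C\,e^{-cm^2}.\tag{10}$$

Equation (9) is a power-law decay with exponent $\min(\zeta,g)/d_w$. Equation (10) gives

$$\frac{\overline\Phi(t)}{\overline\Phi(\tau(L))}=\exp\left[-\big(t/\tau(L)\big)^{2/(6-d_w)+o(1)}\right]\tag{11}$$

as $t/\tau(L)\to\infty$ with $t\le L^6$. This window contains every fixed large value of $t/\tau(L)$ once the domain is large. The stretching exponent lies between $96/161$ and $96/133$, and is numerically about $0.64$.

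**CTRW model.** For waiting times with tail index $\alpha<1$, both $\operatorname{Prob}(\mathbf T>t)$ and $\operatorname{Prob}(\mathbf t_i>t)$ decay as $t^{-\alpha}$ [1]. Splitting probabilities depend only on the sequence of visited sites. They are therefore nonrandom for a CTRW on a regular lattice. For a CTRW on a percolation cluster, the second formula in (7) holds unchanged, whatever the waiting times.

## Discussion

Table 1 compares the predictions. Three consequences follow.

(i) *A power-law occupation time distribution is not evidence of a CTRW.* Fixed obstacles produce one when samples are pooled. The value of the exponent can still discriminate, since $\alpha<1$ while numerically $q_c>1$.

(ii) *The MFPT is not self-averaging.* Theorem 1 gives

$$\overline{\langle\mathbf T\rangle^2}\Big/\overline{\langle\mathbf T\rangle}^{\,2}=(L/r)^{2\min(\zeta,g)-g+o(1)}.$$

The exponent is at least $17/48$ and numerically about $0.82$. This gives a quantitative law for large fluctuations of the kind reported in [4].

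(iii) *Repeated trials detect a static fractal.* Release $k$ independent tracers from the same source in one sample. The probability that all of them reach the distant target first is $\overline{P_2^{\,k}}$. On a regular lattice it is the $k$th power of the one-tracer probability. On a percolation cluster it is of order $w(R)=(r/R)^{55/48+o(1)}$ for every fixed $k\ge2$. This test needs no clock and no value of $d_w$.

| Observable | CTRW | Fractal, as in [1] | Planar percolation, averaged |
|---|---|---|---|
| FPT tail | $t^{-\alpha}$ | exponential | stretched exponential, Eq. (11) |
| Occupation time tail | $t^{-\alpha}$ | exponential | $t^{-55/(48\zeta)}$ |
| $q$th moment of the MFPT | infinite | $(Nr^\zeta)^q$ | $\tau(L)^q(r/L)^{\min(q\zeta,55/48)}$ |
| $q$th moment of $P_2$ | $P_2^{\,q}$ | $(r/R)^{q\zeta}$ | $(r/R)^{\min(q\zeta,55/48)}$ |

*Table 1. First-passage observables, with $o(1)$ corrections to exponents omitted. The moment entries in the third column are powers of the scaling laws of [1].*

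The theorems concern the triangular lattice and averages at fixed positions. They do not contradict the single-sample identities of [1], and they do not address averages at fixed chemical distance. They hold for any value of $\zeta$ in the proved range. Only the statement that the ordinary mean, $q=1$, lies below $q_c$ relies on the numerical value. For $2<d<6$, the same mechanisms suggest $g=d_f-1/\nu$, with $\nu$ the correlation length exponent, and a stretching exponent $d/(3d-d_w)$. We have not proved these extensions.

## Materials and Methods

We write $\Pr$ for the unconditioned percolation measure and $\overline{\Pr}=\Pr(\cdot\mid E)$. Constants $c,C$ may change from line to line.

**Percolation inputs.** We use the Russo–Seymour–Welsh (RSW) estimates, the Harris and van den Berg–Kesten (BK) inequalities, and arm separation and quasi-multiplicativity [13]. We also use $\pi_1(m,n)=(m/n)^{5/48+o(1)}$ and $\pi_4(m,n)=(m/n)^{5/4+o(1)}$ as $n/m\to\infty$ [14].

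The resistance input is Theorem 1.1 and Corollary 1.2 of [5]. Order the open and closed clusters of an $n\times n$ lattice square by diameter. There are constants $\rho(n)=n^{\zeta+o(1)}$ with the following property. For each $j$, take the $j$th cluster, divide its resistance metric by $\rho(n)$ and divide its planar embedding by $n$. It then converges in law, in the Gromov–Hausdorff topology for spaces carrying a function, to a compact metric space with a continuous map into the plane. The range $3/4\le\zeta\le4/3$ follows from Theorem 1.2 of [6].

We need three consequences, for sides that are powers of two.

(A) The number of clusters of diameter at least $\varepsilon n$ has a uniform exponential tail, by RSW and BK. Their largest resistance diameter, divided by $\rho(n)$, is therefore tight. By continuity of the limiting maps, the least resistance between sites at distance at least $\varepsilon n$, divided by $\rho(n)$, is bounded away from zero in probability.

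(B) The resistance across an annulus $\{u<|y|\le2u\}$, $u\ge8$, is less than $\delta\rho(u)$ with probability at most $\eta(\delta)$, where $\eta(\delta)\to0$ as $\delta\to0$.

Indeed, by RSW, BK and Menger's theorem, the open crossings of its inner third can all be cut at $J$ sites, except with probability $Ce^{-cJ}$. The same holds for its outer third. Every crossing joins the two cut sets. By monotonicity and subadditivity of the modulus of path families, the conductance is at most the sum of $J^2$ site-to-site conductances. Now apply (A) in a square of side $8u$ containing the annulus.

(C) We have $\rho(2n)/\rho(n)\to2^\zeta$.

To see this, take a continuous function $0\le\varphi\le1$ on compact sets. Let it vanish unless the set lies in $[1/4,3/4]^2$ and has diameter at least $1/20$. Let it equal one on subsets of $[1/3,2/3]^2$ of diameter at least $1/10$. Form the expected counting measure of the resistance diameters of clusters $\mathcal K$, weighted by $\varphi(\mathcal K/n)$.

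This measure is the same in $[0,n)^2$ and in $[0,2n)^2$, and its mass is bounded below by RSW. After rescaling by either $\rho(n)$ or $\rho(2n)$, it converges to a nonzero finite measure on $(0,\infty)$. No such measure is invariant under a nontrivial dilation, so the ratio converges. Since $\rho(n)=n^{\zeta+o(1)}$, the limit is $2^\zeta$.

We interpolate $\rho$ between powers of two. After changes by bounded factors, we may take $\rho$ and $\mu$ continuous and increasing, and equal to $x^\zeta$ and $x^{91/48}$ for $x\le1$. For $x\le y$, the ratio $\rho(y)/\rho(x)$ then lies between $c_\varepsilon(y/x)^{\zeta-\varepsilon}$ and $C_\varepsilon(y/x)^{\zeta+\varepsilon}$. Analogous bounds hold for $\mu$ and $w$. They imply (6) and justify the geometric sums below.

**Mass and resistance in a square.** Let $B$ be a dyadic square of side $s\le L/16$ meeting $\Lambda_L$, and let $kB$ be its concentric dilation by $k$. Choose a square $B^*$ of side $8s$ with $5B\cap\Lambda_L\subset B^*\subset\Lambda_L$. Let $V(B)$ be the set of sites of $B$ joined by an open path in $\Lambda_L$ to the outside of $3B$. Define

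$$M(B)=|V(B)|,\qquad Y(B)=\min\sum_j(1+\operatorname{diam}U_j).$$

The minimum is over covers of $V(B)$ by sets $U_j$ of open sites, with diameters measured in the resistance metric of $B^*$. Both quantities depend only on the sites of $B^*$ and are at most $s^2$.

If such sets cover an open path, their total cost bounds the resistance between its ends. To check this, move to the last site of the path in the current set, cross one edge, and repeat. No set is used twice.

Large deviations for the cluster mass are known [15], and superpolynomial resistance bounds appear in [5]. The next lemma gives the form we need for both.

**Lemma 1.** *Let $(Z,h)$ be $(M,\mu)$ or $(Y,\rho)$. There is $a>0$ such that, for every $B$ and every real $k\ge1$,*

$$\mathbb E\,e^{aZ(B)/h(s)}\le2,\qquad \Pr\left[Z(B)>Ck^2h(s/k)\right]\le e^{-k^2}.$$

*Proof.* The variables $Z(B)/h(s)$ are tight. For $M$ this follows from its mean. For $Y$, cover $V(B)$ by the clusters of $B^*$ of diameter at least $s$ and use (A).

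Divide $B$ into $k^2$ squares $B'$, with $k\ge8$ a power of two, and ignore those that miss $\Lambda_L$. Then $B'^*\subset B^*$ and $V(B)\cap B'\subset V(B')$, so $Z(B)\le\sum Z(B')$. Color the subsquares by their coordinates modulo 16. Variables of the same color are independent, so Hölder's inequality gives

$$\mathbb E\,e^{\lambda Z(B)}\le\prod_{B'}\left(\mathbb E\,e^{256\lambda Z(B')}\right)^{1/256}.\tag{12}$$

Fix a power of two $k_0\ge8$ with $h(s)\ge512\,h(s/k_0)$ for all $s$. If the first claim holds at side $s/k_0$, then (12) gives $\mathbb E\,e^{2aZ(B)/h(s)}\le2^{k_0^2}$. By Cauchy–Schwarz,

$$\mathbb E\,e^{aZ(B)/h(s)}\le e^{aK}+\left(2^{k_0^2}\Pr[Z(B)>Kh(s)]\right)^{1/2}.$$

By tightness, choose $K$ so that the last term is at most $1/2$. Then choose $a$ so small that $e^{aK}\le3/2$ and the claim holds for $s<k_0$. Induction proves the first claim.

For the second, take a power of two $k'\in[8k,16k)$. If $k'\le s$, apply (12) with $k'$ and $\lambda=a/(256\,h(s/k'))$, followed by Markov's inequality. Otherwise $Z(B)\le s^2\le Ck^2h(s/k)$. ∎

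**The probability of a detour.** Let $\Delta\ge r$ be the least $n$ such that $0$ and $b$ are joined in $\Lambda_n$. Put $p=\pi_1(r)\pi_1(L)$, with an additional factor $\pi_1(R)$ if $z$ is marked. Say that a set *occupies $k$ scales* if its distances from each marked site can be covered by $k$ intervals $[u,2u]$ with $u\ge1$.

**Lemma 2.** *If an event $A$ depends on a set occupying $k$ scales, then for $r\le\ell\le L$,*

$$\Pr(A,\ E,\ \Delta\ge\ell)\le C^{k+1}p\,w(\ell)\Pr(A).$$

*Proof.* The event $\{E,\Delta\ge\ell\}$ forces:

- open arms from $0$ and from $b$ to distance $r/4$;
- four alternating arms around $0$ between radii $2r$ and $\ell-1$, if $\ell\ge4r$;
- an open arm around $0$ between radii $\max(\ell,2r)$ and $L$;
- an open arm from $z$ to distance $R/4$, if $z$ is marked.

If $z$ is marked, delete the radii between $R/2$ and $2R$ from the annuli around $0$. Around each marked site, also delete the radii used by $A$. The remaining arm events are independent of each other and of $A$. By quasi-multiplicativity, each deleted scale changes the product of their probabilities by at most a constant factor. Finally, $\pi_1(r)^2\pi_4(r,\ell)\pi_1(\ell,L)\asymp\pi_1(r)\pi_1(L)w(\ell)$. ∎

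**Lemma 3.** *Let $4r\le\ell\le n/8$ and $n\le L$, with $n=2R$ if $z$ is marked. With probability at least $cp\,w(\ell)$, the following all hold: $E$ occurs, $\ell<\Delta\le4\ell$, and the cluster of $0$ within $\Lambda_n$ contains all marked sites and has at least $c\mu(n)$ sites.*

*Proof.* Let $O_\ell$ be the event that $0$ and $b$ are not joined in $\Lambda_\ell$, that both are joined to $\partial\Lambda_{4\ell}$, and that an open circuit surrounds $0$ in $\Lambda_{4\ell}\setminus\Lambda_{2\ell}$.

By arm separation, four well-separated alternating arms with prescribed landing zones cross from radius $2r$ to radius $\ell$ with probability at least $c\pi_4(r,\ell)$. Inside $\Lambda_{2r}$, take three disjoint corridors of width of order $r$. Two join the open arms to $0$ and to $b$. The third joins the two closed arms, passing between these sites. Extend the open arms outwards and add the circuit. RSW and the Harris inequality for locally monotone events [13] give

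$$\Pr(O_\ell)\ge c\,\pi_1(r)^2\pi_4(r,\ell).$$

Given the sites of $\Lambda_\ell$, the event $O_\ell$ is increasing in the other sites. Hence, for every increasing event $I$ that depends only on sites outside $\Lambda_\ell$,

$$\Pr(O_\ell\cap I)\ge c\,\pi_1(r)^2\pi_4(r,\ell)\Pr(I).\tag{13}$$

Choose a dyadic square $B$ of side of order $n$, well inside $\Lambda_n\setminus\Lambda_{n/4}$. Let $I$ require an open crossing from $\partial\Lambda_{2\ell}$ to $\partial\Lambda_L$, the bound $M(B)\ge c\mu(n)$, and an open circuit around $B$ in $3B\setminus B$. Require also that this circuit, and $z$ if marked, be joined within $\Lambda_n\setminus\Lambda_{n/4}$ to an open circuit around $0$ in that annulus.

The mass condition has probability bounded below, by $\mathbb EM(B)\ge c\mu(n)$, Lemma 1 and the second moment method. By Harris and RSW, $\Pr(I)\ge c\pi_1(\ell,L)$, times $\pi_1(R)$ if $z$ is marked. The event $O_\ell\cap I$ has all the required properties. ∎

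Lemmas 2 and 3 show in particular that $\Pr(E)\asymp p$.

**Conditional moment bounds.** Let $D_n$ be the largest resistance between two sites of $\mathcal C$ that are joined within $\Lambda_n$. Put

$$N_n=|\mathcal C\cap\Lambda_n|,\qquad K_n=\max_{x\in\{0,b\}}\frac1{\Omega(x,\partial\Lambda_n)},\qquad X_n=\frac{D_n}{\rho(n)}+\frac{N_n}{\mu(n)}+\rho(n)K_n .$$

The quantity $\Theta=ND_L$ bounds every MFPT in $\mathcal C$.

**Lemma 4.** *For $q\ge0$, $2r\le n\le L$, $r\le\ell\le L$ and $m\ge1$,*

$$\overline{X_n^{\,q}\,\mathbf 1_{\Delta\ge\ell}}\le C_q\,w(\ell),\tag{14}$$

$$\overline{\Pr}\left[\Theta>Cm^4\tau(L/m),\ \Delta\ge\ell\right]\le Cw(\ell)e^{-m^2}.\tag{15}$$

*Proof.* Take the maximal dyadic squares whose distance from the marked sites is at least 20 times their side. There are boundedly many of each side, and they cover all but boundedly many sites. Those meeting $\Lambda_n$ have side at most $n/20$. For each of them, $\mathcal C\cap B\subset V(B)$ and $B^*$ occupies one scale. Summing over those that meet $\Lambda_n$,

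$$D_n\le C+\sum_BY(B),\qquad N_n\le C+\sum_BM(B).$$

Lemmas 1 and 2 give $\overline{Y(B)^q\mathbf 1_{\Delta\ge\ell}}\le C_q\rho(s)^qw(\ell)$, and likewise for $M$. For $q\ge1$, Minkowski's inequality then bounds the contributions of $D_n$ and $N_n$ to (14).

For $K_n$, let $n'\in(n/8,n/4]$ be a power of two. Around $x\in\{0,b\}$, consider the annuli with inner radii $2^{-j}n'$, $1\le j\le k$. Discard those whose inner radius is within a factor 8 of the distance from $x$ to another marked site. At most a constant number $k_1$ are discarded, and the rest occupy $O(k)$ scales.

If $\Omega(x,\partial\Lambda_n)<\delta\rho(2^{-k}n')$, every retained annulus has small resistance in the sense of (B). By independence and Lemma 2,

$$\overline{\Pr}\left[\Omega(x,\partial\Lambda_n)<\delta\rho(2^{-k}n'),\ \Delta\ge\ell\right]\le C^{k+1}\eta(\delta)^{k-k_1}w(\ell).$$

When $2^{-k}n'<8$ the event is empty for small $\delta$, because the resistance is at least $1/6$. Since $\rho(n)/\rho(2^{-k}n')\le C4^k$, a choice of $\delta$ depending on $q$ makes the $q$th moment summable over $k$. This proves (14) for $q\ge1$. Smaller $q$ follow from $X^q\le1+X$ and Lemma 2.

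For (15), apply the tail bound of Lemma 1 to each square with $k=jm$, where $j=\lfloor\log_2(L/s)\rfloor$. By Lemma 2, the exceptional events intersected with $\{\Delta\ge\ell\}$ have total conditional probability at most $Cw(\ell)\sum_{j\ge1}e^{-j^2m^2}$. Outside them,

$$D_L\le C+Cm^2\sum_{j\ge1}j^2\rho(2^{-j}L/m)\le Cm^2\rho(L/m),$$

and similarly $N\le Cm^2\mu(L/m)$. ∎

Let $\mathcal H(\ell,n)$ be the event of Lemma 3 intersected with $\{X_\ell+X_n\le C\}$. By (14), for large $C$,

$$\overline{\Pr}\,[\mathcal H(\ell,n)]\ge c\,w(\ell),\qquad \Omega\ge1/K_\ell\ge c\rho(\ell)\ \text{ on }\mathcal H(\ell,n).\tag{16}$$

The resistance bound holds because every path from $0$ to $b$ visits $\partial\Lambda_\ell$. For fixed $n$, a sample belongs to at most two of these events. Neighboring terms of $F_q$ are comparable, so for $n\ge32r$, restricting its sum to $4r\le\ell\le n/8$ changes it only by a bounded factor.

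**Proof of Theorem 1.** For the upper bounds, split the samples into the classes $\{\ell\le\Delta<2\ell\}$. On such a class $\Omega\le D_{\min(2\ell,L)}$. Equations (1), (3) and (4) give $\langle\mathbf T\rangle\le N\Omega$ and $P_2\le\Omega K_R$.

By Cauchy–Schwarz and (14), the class contributes at most $Cw(\ell)\rho(\ell)^q\mu(L)^q$ to the MFPT moment. It contributes at most $Cw(\ell)\rho(\ell)^q/\rho(R)^q$ to the splitting moment. For the latter we use $P_2\le1$ when $\Delta\ge R$, which contributes at most $Cw(R)$. Summation gives the upper bounds in (7).

For the lower bounds, use (2). The two choices of target have MFPTs summing to $N\Omega$, which is at least $c\mu(L)\rho(\ell)$ on $\mathcal H(\ell,L)$. On $\mathcal H(\ell,2R)$, their splitting probabilities sum to at least $\Omega/D_{2R}\ge c\rho(\ell)/\rho(R)$. Summing over $\ell$ with (16) completes the proof. ∎

**Proof of Theorem 2.** Use $e^{-x}\le x^{-2}$, the same classes, and $q_c<2$:

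$$\overline{e^{-\rho(n)/\Omega}}\le\overline{\Pr}(\Delta\ge n)+\frac{\overline{\Omega^2\mathbf 1_{\Delta<n}}}{\rho(n)^2}\le Cw(n)+C\frac{F_2(n)}{\rho(n)^2}\le Cw(n).$$

For the reverse bound, choose an admissible $\ell$ comparable to $n$. Restrict the average to $\mathcal H(\ell,L)$, or to $\mathcal H(\ell,2R)$ if $z$ is marked, and use (16). Equation (5) now gives (8). ∎

**Proof of Theorem 3: upper bounds.** Equation (9) is trivial from above for $n<2r$. For larger $n$, a surviving walker has either reached $\partial\Lambda_n$ before $T$ or stayed in $\Lambda_n$. By (1), (4) and Markov's inequality,

$$\Phi(t)\le\Omega K_n+\Omega N_n/t.$$

Take $t=\tau(n)$ and average over the classes, using $\Phi\le1$ when $\Delta\ge n$. This gives the upper bound in (9).

From any site, the probability of surviving for a time $e\Theta$ is at most $1/e$. The Markov property at time $t/2$ therefore gives

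$$\Phi(t)\le\frac{2N\Omega}{t}\exp\left(1-\frac{t}{2e\Theta}\right).$$

Let $t=m^6\tau(L/m)$, so that $t\ge c\tau(L)$. If $\Theta\le Cm^4\tau(L/m)$, the exponential is at most $Ce^{-cm^2}$. On the complementary event, Cauchy–Schwarz, (14) and (15) bound the contribution of class $\ell$ to $\overline{N\Omega}$ by $C\mu(L)\rho(\ell)w(\ell)e^{-m^2/2}$. Summation proves the upper bound in (10).

**Proof of Theorem 3: long-time lower bound.** Fix $4r\le\ell\le L/8$. Choose a power of two $\xi\asymp L/m$, larger than a fixed lattice constant and at most $10^{-4}L$.

We build a dense chamber at the end of a long channel. The chamber $Q$ is the union of the dyadic squares of side $\xi$ in $[0.8L,0.9L]\times[0,0.1L]$. The channel follows an axis-parallel line $\Gamma$. This line runs from $(L/5,0)$ to $(0.6L,0)$, winds through $[0.6L,0.7L]\times[0,0.1L]$ in vertical strands $100\xi$ apart, and continues to the center of $Q$. Its length is of order $m^2\xi$.

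Let $I$ be the increasing event that:

- an open circuit surrounds $0$ in $\Lambda_{L/2}\setminus\Lambda_{L/4}$, an open path joins $\partial\Lambda_{2\ell}$ to $\partial\Lambda_{L/2}$, and another joins $\partial\Lambda_{L/4}$ to $\partial\Lambda_L$ in the left half of the box;
- an open path follows $\Gamma$ within distance $\xi$;
- each square $B$ of $Q$ has $M(B)\ge c\mu(\xi)$ and is surrounded by an open circuit in $3B\setminus B$.

Let $W$ be the event that a closed path runs from end to end of the corridor

$$\{y:\ y_1\ge0.55L,\ \ 3\xi\le\operatorname{dist}(y,\Gamma\cup Q)\le5\xi\}.$$

RSW and Harris give $\Pr(I)\ge\pi_1(\ell,L)e^{-Cm^2}$ and $\Pr(W)\ge e^{-Cm^2}$. The event $W$ is independent of $O_\ell\cap I$, and the latter implies $E$. By (13),

$$\overline{\Pr}(O_\ell\cap I\cap W)\ge w(\ell)e^{-C_1m^2}.\tag{17}$$

Circuits around adjacent squares intersect. On this event, the set $A=\bigcup_{B\subset Q}V(B)$ therefore lies in $\mathcal C$, and $|A|\ge cm^2\mu(\xi)$.

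Choose $k\asymp m^2$ points on the vertical strands, at least $50\xi$ from each other and from the corners. The closed path forces every open path from $A$ to $\{0,b\}$ to pass within $5\xi$ of each point. Such a path crosses all $k$ disjoint annuli of radii $8\xi$ and $16\xi$ around these points.

By (B), the probability that at least half of these annuli have resistance below $\delta\rho(\xi)$ is at most $2^k\eta(\delta)^{k/2}$. Their union occupies boundedly many scales. By Lemma 2, for a small fixed $\delta$, excluding this event removes at most a quarter of the lower bound (17). The series law then gives

$$\Omega(A,\{0,b\})\ge cm^2\rho(\xi).$$

Next apply (15) with a large constant multiple of $m$, and apply Markov's inequality to (14) with $n=\ell$. At the cost of two further quarters, we may also require

$$\Theta\le Cm^4\tau(\xi),\qquad \Omega\ge1/K_\ell\ge\rho(\ell)e^{-Cm^2}.$$

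Fix one of the remaining samples, and let $\Phi_0,\Phi_b$ be the survival probabilities for the two choices of target. The Markov property gives

$$\Theta\,\Phi_T(t)\ge\int_t^\infty\Phi_T(u)\,du=\sum_yG_T(S,y)\operatorname{Prob}_y(\mathbf T>t).$$

Let $\mathcal P_t$ be the semigroup killed at both $0$ and $b$. By (2),

$$\Theta\,[\Phi_0(t)+\Phi_b(t)]\ge\Omega\,(1,\mathcal P_t1).$$

Let $f$ be the electric potential equal to 1 on $A$ and 0 on $\{0,b\}$. Its energy is $\mathcal E(f)=1/\Omega(A,\{0,b\})$, and $\|f\|^2\ge|A|$. Jensen's inequality for the spectral measure of $f$ gives

$$(1,\mathcal P_t1)\ge(f,\mathcal P_tf)\ge|A|\exp\left[-\frac{t}{|A|\,\Omega(A,\{0,b\})}\right].$$

At $t=m^6\tau(L/m)$, these estimates yield $\Phi_0(t)+\Phi_b(t)\ge e^{-Cm^2}\rho(\ell)/\rho(L)$. The samples used have conditional probability at least $\frac14w(\ell)e^{-C_1m^2}$ and satisfy $\ell<\Delta\le4\ell$. Summing over $\ell$ proves the lower bound in (10).

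**Proof of Theorem 3: intermediate-time lower bound.** Let $32r\le n\le L$ and $\lambda=1/\tau(n)$. Let $U(x,y)$ be the Laplace transform at $\lambda$ of the propagator without targets. The renewal relation reads $\langle e^{-\lambda\mathbf T}\rangle=U(S,T)/U(T,T)$. Summing over the two targets,

$$\sum_T\left(1-\langle e^{-\lambda\mathbf T}\rangle\right)\ge\frac{U(0,0)+U(b,b)-2U(0,b)}{\max\{U(0,0),U(b,b)\}}.$$

Write $\mathcal E_\lambda(f)=\mathcal E(f)+\lambda\|f\|^2$. The numerator equals $\sup_f(f(0)-f(b))^2/\mathcal E_\lambda(f)$, and $U(x,x)=\sup_ff(x)^2/\mathcal E_\lambda(f)$.

On $\mathcal H(\ell,n)$, take the potential equal to 1 at $0$ and 0 on $\partial\Lambda_\ell$, extended by zero outside the cluster of $0$ in $\Lambda_\ell$. It vanishes at $b$ and has $\mathcal E_\lambda\le K_\ell+\lambda N_\ell\le C/\rho(\ell)$. The numerator is thus at least $c\rho(\ell)$.

For the denominator, average the inequality $f(x)^2\le2f(y)^2+2\Omega(x,y)\mathcal E(f)$ over $y$ in the cluster of $0$ within $\Lambda_n$. For $x\in\{0,b\}$, this gives $U(x,x)\le C/(\lambda\mu(n))+2D_n\le C\rho(n)$. Summing over $\ell$ with (16),

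$$\int_0^\infty\lambda e^{-\lambda t}\,\overline\Phi(t)\,dt\ge c\,F_1(n)/\rho(n).\tag{18}$$

Now let $n=Kn'$ with $n'\ge r$. The upper bound in (9) gives $\int_0^{\tau(n')}\overline\Phi\le C\mu(n')F_1(n')$. Since $\overline\Phi$ decreases, the left side of (18) is at most

$$C\,\frac{\mu(n')}{\mu(n)}\,\frac{F_1(n)}{\rho(n)}+\overline\Phi(\tau(n')).$$

For a large fixed $K$, the first term is at most half the right side of (18). This proves the lower bound in (9) for $r\le n'\le L/K$. For $n'>L/K$, it follows from monotonicity and (10) with $m=1$. ∎
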